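\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\KL}{\mathrm{KL}}

\title{Sharp Oracle Properties of the Nadaraya--Watson Estimator\\ under Cross-Validation over All Bandwidth Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conn and Li studied the Gaussian Nadaraya--Watson estimator with a bandwidth matrix chosen from a bounded set by $K$-fold cross-validation. For a Lipschitz function of $m$ linear indices of $p$ covariates, they obtained the rate $(\log n)^{m/(m+2)}n^{-2/(m+2)}$. Their argument excludes leave-one-out cross-validation. We prove an oracle inequality that holds for every $K$ from $2$ to $n$, over the whole positive semidefinite cone, and for every distribution of the covariates. Its remainder is of order $p^2\min\{K,\log n\}\log n/n$, and for leave-one-out cross-validation this order cannot be improved. For an $m$-index model with H\"older exponent $\beta\le1$ and fixed $p$, the estimator refitted to the full sample attains the rate $n^{-2\beta/(2\beta+m)}$, with no logarithmic factor. With a rank penalty and fixed $K$, its risk is of order at most $n^{-2\beta/(2\beta+m)}+mp\log n/n$, which we show is the minimax rate for $p\le n^{1-c}$. Without the penalty, leave-one-out cross-validation can be inconsistent in a single-index model once $p$ is of order $\sqrt n$.
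\end{abstract}

\section{Introduction}

Let $O_i=(X_i,Y_i)$, $i=1,\dots,n$, be independent copies of $(X,Y)\in\mathbb R^p\times\mathbb R$, and let $\psi(x)=E[Y\mid X=x]$. For $H$ in the cone $S^p_+$ of positive semidefinite matrices, the estimator of \citet{nadaraya} and \citet{watson} with a Gaussian kernel is
\begin{equation}\label{eq:nw}
\psi_H(x)=\frac{\sum_{j=1}^n k_H(x,X_j)Y_j}{\sum_{j=1}^n k_H(x,X_j)},\qquad
k_H(x,z)=\exp\{-(x-z)'H(x-z)\}.
\end{equation}
For Lipschitz regression functions, the best worst-case squared error of any estimator is of order $n^{-2/(p+2)}$ \citep{gkkw}. A singular $H$ ignores some directions of the covariate space, so a faster rate is possible when $\psi$ depends on only $m$ linear combinations of the covariates. The question is whether cross-validation finds such an $H$.

\citet{connli} showed that it does. Their main result (Theorem 2.2 of the arXiv version) assumes that $X$ and $Y$ are bounded, and minimizes the $K$-fold criterion over a ball in $S_+^p$ whose radius grows with $n$. It bounds the risk of the estimators fitted to the training samples by
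\begin{equation}\label{eq:cl}
O\big((\log n)^{m/(m+2)}n^{-2/(m+2)}\big).
\end{equation}
The oracle inequality behind \eqref{eq:cl} has a remainder of order $Kp^2\log n/n$. As Conn and Li point out, it gives no information for $K=n$. This is the case used in metric learning for kernel regression \citep{wt}.

In this article we remove the logarithm from \eqref{eq:cl}, the restriction on $K$ and the bound on $H$, and we cover the estimator \eqref{eq:nw} fitted to all $n$ observations. We also determine the dependence on $p$. The main difficulty is the case $K=n$. In high dimension one observation may be the nearest neighbor of almost all the others, so the leave-one-out criterion is not stable under a change of one observation. The usual remedy, a covering of $\mathbb R^p$ by cones, produces constants that are exponential in $p$. We instead order the observations so that each has bounded total influence on those that precede it. All constants in our upper bounds are absolute.

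Section 2 states the oracle inequality, the rates and the lower bounds. Section 3 compares them with earlier work. Section 4 contains auxiliary results, and Section 5 proves the theorems.

\section{Main Results}

\subsection{Preliminaries}

\subsubsection{Criteria for Predictive Performance}

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the $L^2$ norm under the law of $X$. The letter $C$ denotes an absolute constant whose value may change from line to line. Let $\theta_{opt}=E(Y-\psi(X))^2$. The conditional excess risk of the full-sample estimator is
\[
\cR(H)=\|\psi_H-\psi\|^2 .
\]

\subsubsection{Cross-Validation}

Let $n\ge3$ and $2\le K\le n$. Fix a partition of $\{1,\dots,n\}$ into $K$ folds whose sizes differ by at most one. Let $J(i)$ be the complement of the fold containing $i$, and let $\psi_H^{(i)}$ be the estimator \eqref{eq:nw} with both sums restricted to $J(i)$. The cross-validation criterion and the excess risk of its benchmark are
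\[
\hat\theta(H)=\frac1n\sum_{i=1}^n\big(Y_i-\psi^{(i)}_H(X_i)\big)^2,\qquad
\cB(H)=\frac1n\sum_{i=1}^n\|\psi_H^{(i)}-\psi\|^2 .
\]
For folds of equal size, $\cB(H)$ is the quantity written $\tilde\theta^{CV}_{n(1-\pi)}(H)-\theta_{opt}$ by Conn and Li.

Let $\Xi$ be any nonempty subset of $S_+^p$. Put
\[
d(H)=p\max\{1,\operatorname{rank}H\},\qquad d(\Xi)=\max_{H\in\Xi}d(H)\le p^2 .
\]
Given $\lambda,\gamma\ge0$, we let $\hat H\in\Xi$ be any measurable function of the sample such that
\begin{equation}\label{eq:sel}
\hat\theta(\hat H)+\lambda d(\hat H)\le\inf_{H\in\Xi}\{\hat\theta(H)+\lambda d(H)\}+\gamma .
\end{equation}
Ordinary cross-validation is the case $\lambda=0$. The tolerance $\gamma$ is included because the infimum need not be attained.

\subsection{Oracle Properties of the Kernel Regression Estimator}

\subsubsection{An Oracle Inequality for Any Number of Folds}

The oracle inequality needs one assumption.
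\begin{itemize}
\item[(A1)] $|Y|\le M$ almost surely.
\end{itemize}
Define
\[
\omega=\min\{K,\log n\},\qquad r_n=\frac{M^2\,\omega\log n}{n}.
\]

\begin{theorem}\label{thm:oracle}
There is an absolute constant $C_0$ such that the following hold under (A1), for all $\delta\in(0,1]$.
\begin{itemize}
\item[(a)] If $\lambda=0$, then
\[
E\cB(\hat H)\le(1+\delta)\,E\inf_{H\in\Xi}\cB(H)+C_0\Big\{\frac{d(\Xi)\,r_n}{\delta}+\gamma\Big\}.
\]
\item[(b)] If $\lambda\ge C_0r_n/\delta$, then
\[
E\cB(\hat H)\le E\inf_{H\in\Xi}\big\{(1+\delta)\cB(H)+3\lambda d(H)\big\}+2\gamma .
\]
\item[(c)] For every sample and every $H$, we have $\cR(H)\le4\cB(H)$. If $K=n$ and $\lambda=0$, then
\begin{equation}\label{eq:loo}
E\cR(\hat H)\le(1+\delta)\,E\inf_{H\in\Xi}\cR(H)+C_0\Big\{\frac{M^2d(\Xi)\log^2n}{\delta n}+\gamma\Big\}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
The oracle in \eqref{eq:loo} knows the distribution, sees the sample, and fits the estimator to all $n$ observations. With $\gamma\le M^2/n$, leave-one-out cross-validation matches its risk up to a factor $1+o(1)$ whenever that risk is of larger order than $M^2p^2\log^2n/n$.
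\end{remark}

\subsubsection{An Oracle Property for Multi-Index Models}

\begin{itemize}
\item[(A2)] $\psi(x)=\phi(Tx)$, where $T$ is an $m\times p$ matrix, $1\le m\le p$, and $|TX|\le B$ almost surely for some $B>0$. For some $\beta\in(0,1]$, the link satisfies $|\phi(u)-\phi(v)|\le R|u-v|^\beta$ for all $u,v$.
\end{itemize}
Only the indices $TX$ need to be bounded, and $X$ need not have a density.

\begin{theorem}\label{thm:rate}
Assume (A1) and (A2). Let $\Xi=S_+^p$ and $\gamma\le M^2/n$, and put
\[
a_n=(M^2+R^2B^{2\beta})\,n^{-2\beta/(2\beta+m)} .
\]
For every $K$ between $2$ and $n$, the following hold.
\begin{itemize}
\item[(a)] If $\lambda=0$, then $E\cR(\hat H)\le 4E\cB(\hat H)\le C(a_n+p^2r_n)$.
\item[(b)] If $\lambda=C_0r_n$, then $E\cR(\hat H)\le 4E\cB(\hat H)\le C(a_n+mp\,r_n)$.
\end{itemize}
\end{theorem}

\begin{remark}
For fixed $p$ and $\beta=1$, part (a) replaces \eqref{eq:cl} by $O(n^{-2/(m+2)})$. Neither procedure uses $m$, $T$, $\beta$, $R$ or $B$. The proof applies to any $\Xi$ that contains the matrix $H_n$ of Lemma \ref{lem:fixed}. In particular, the bound in (b) also holds with $\lambda=0$ if $\Xi$ consists of the matrices of rank at most $m$.
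\end{remark}

\subsection{Lower Bounds}

Let $\mathcal P(m,p,\beta)$ be the set of distributions that satisfy (A1) and (A2) with $M=R=B=1$.

\begin{theorem}\label{thm:lower}
\leavevmode
\begin{itemize}
\item[(a)] For each $c\in(0,1)$ there are $c'>0$ and $n_0$, depending only on $c$, such that for $n\ge n_0$, $2\le p\le n^{1-c}$, $m\le p$ and $\beta\in(0,1]$,
\[
\inf_{\hat\psi}\sup_{\mathcal P(m,p,\beta)}E\|\hat\psi-\psi\|^2\ge c'\min\Big\{1,\ n^{-2\beta/(2\beta+m)}+\frac{mp\log n}{n}\Big\}.
\]
The infimum is over all estimators.
\end{itemize}
In (b) and (c), let $K=n$, $\lambda=0$ and $\gamma=n^{-2}$. There is an absolute constant $c_0>0$ such that both statements hold for all $n$ larger than an absolute constant.
\begin{itemize}
\item[(b)] If $2\le p\le n^{1/10}$, there are a distribution with $|Y|\le1$, a finite set $\Xi\subset S_+^p$, and an $\hat H$ satisfying \eqref{eq:sel}, such that
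\[
E\min_{H\in\Xi}\cR(H)\le\frac{p^2\log n}{n}
\qquad\text{and}\qquad
E\cR(\hat H)\ge c_0\frac{p^2\log^2n}{n}.
\]
\item[(c)] If $p\ge3$ and $\Xi=S_+^p$, there is a distribution in $\mathcal P(1,p,1)$ under which every $\hat H$ satisfying \eqref{eq:sel} has $E\cR(\hat H)\ge c_0\min\{1,p^2/n\}$.
\end{itemize}
\end{theorem}

\begin{remark}
By (a), rank-penalized cross-validation with fixed $K$ is minimax up to a constant, simultaneously in $n$, $p$, $m$ and $\beta$, for $p\le n^{1-c}$. By (b), the remainder in \eqref{eq:loo} has the correct order in both $p$ and $n$, including the second logarithm. By (c), the penalty cannot be dropped from Theorem \ref{thm:rate}(b). At $p=\lceil\sqrt n\rceil$, ordinary leave-one-out cross-validation can be inconsistent in a single-index model, whereas the penalized version has risk $O(n^{-1/2}\log^2n)$.
\end{remark}

\section{Discussion}

Theorems \ref{thm:oracle} and \ref{thm:rate} strengthen the kernel regression results of \citet{connli}, which build on the oracle inequalities of \citet{dvdl} and \citet{gkkw}. Those inequalities condition on a training sample, and so they require large validation sets. \citet{hm} proved the asymptotic optimality of leave-one-out selection of a scalar bandwidth. \citet{hlr} showed that cross-validation with a diagonal bandwidth matrix smooths out irrelevant covariates. Both papers work in fixed dimension, under regularity conditions on the design. More recently, \citet{moriyama} derived pointwise asymptotic rates in multi-index models, for deterministic sequences of bandwidth matrices and under smoothness conditions.

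For nearest neighbor rules, \citet{rw} bounded the mean squared error of the leave-one-out estimate with no dependence on the dimension. The exponential inequalities of \citet{dw}, \citet{cmh} and \citet{azadkia} have constants that depend on the dimension through a cone covering. The last of these papers gives an error of order $\sqrt{\log n/n}$ for the leave-one-out choice of the number of neighbors in a fixed design. We know of no earlier leave-one-out oracle inequality for the Nadaraya--Watson estimator that holds over all bandwidth matrices and all designs.

The rate $n^{-2\beta/(2\beta+m)}$ is known to be attainable by other procedures. \citet{gl} obtain it by aggregation when $m=1$. \citet{bb} treat multi-index models by model selection, with the ambient dimension entering only through a remainder term. \citet{huang} study kernel ridge regression with a learned projection, and obtain bounds that are polynomial in $p$ with a suboptimal exponent of $n$. Our contribution on this point is that the cross-validated Nadaraya--Watson estimator itself is minimax.

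The proofs borrow several ideas. Counting sign patterns to measure a parametric class goes back to \citet{warren} and \citet{gj}. We bound selection bias by information, as in \citet{rz}, and condition on a paired sample, as in \citet{sz}. Lemma \ref{lem:order} is the smallest-last ordering of \citet{mb}. Lemma \ref{lem:cube} applies Pinsker's inequality one coordinate at a time, in the manner of \citet{marton}. The freezing of atypical coordinates in Lemma \ref{lem:design} is modeled on an argument from communication complexity \citep{goos}.

Some questions remain. Our results concern approximate global minimizers of a nonconvex criterion, and we do not address how to compute them. For penalized leave-one-out cross-validation, the term $mp\,r_n$ exceeds the minimax lower bound by a factor $\log n$. Theorem \ref{thm:lower}(b) shows that this factor is needed in the oracle inequality for general $\Xi$, but not that it is needed under (A2). Finally, we have not determined the exact minimax rate when $p=n^{1-o(1)}$.

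\section{Auxiliary Results}

\subsection{Rate of Convergence for a Fixed Bandwidth Matrix}

The logarithm in \eqref{eq:cl} comes from the tail of the Gaussian kernel. We remove it by averaging the bias over the test point.

\begin{lemma}\label{lem:fixed}
Under (A1) and (A2), there is a nonrandom $H_n\in S_+^p$ of rank at most $m$ with $E\cB(H_n)\le Ca_n$.
\end{lemma}

\begin{proof}
Let $t=n^{-1/(2\beta+m)}$, $\rho=3e^4Bt$ and $H_n=m\rho^{-2}T'T$. Every weighted average of the responses, with weights depending only on the covariates, has risk at most $M^2+4R^2B^{2\beta}$. This proves the lemma if $\rho>B$, so assume $\rho\le B$.

Consider a training sample of size $\nu$, and note that $\nu+1\ge n/2$. Let $U_0$ be the index vector of an independent test point, and let $U_1,\dots,U_\nu$ be those of the training points. For $0\le i,j\le\nu$, put
\[
k_{ij}=e^{-m|U_i-U_j|^2/\rho^2},\qquad D_i=\sum_{j=0}^\nu k_{ij},\qquad w_j=\frac{k_{0j}}{D_0},\qquad S=\sum_{j=0}^\nu w_j|U_j-U_0|^2 .
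\]
The estimator has weights $w_j/(1-w_0)$, $j\ge1$. Each is at most $\min\{1,1/(D_0-1)\}\le2/D_0$, so the variance given the covariates is at most $2M^2/D_0$. The conditional bias $b$ satisfies
\[
b=\sum_jw_j\{\phi(U_j)-\phi(U_0)\}+w_0b,\qquad |b|\le R(2B)^\beta .
\]
By Jensen's inequality, the risk is therefore at most
\begin{equation}\label{eq:bv}
2R^2(ES)^\beta+(2M^2+8R^2B^{2\beta})\,E[1/D_0].
\end{equation}

Take a maximal $\rho$-separated subset of the ball of radius $B$ in $\mathbb R^m$, and assign each point of the ball to a nearest center. There are at most $(3B/\rho)^m=e^{-4m}t^{-m}$ cells, each within distance $\rho$ of its center. If the cell of $U_i$ contains $N$ of the $\nu+1$ points, then $D_i\ge e^{-4m}N$. Hence $\sum 1/D_i\le e^{4m}$ over each cell. By exchangeability,
\[
E[1/D_0]\le t^{-m}/(\nu+1)\le2t^{2\beta}.
\]

Jensen's inequality also gives $\exp\{mS/(2\rho^2)\}\le\sum_jk_{0j}^{1/2}/D_0$. By exchangeability, the expectation of the right side equals
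\[
\frac1{\nu+1}\,E\sum_j\sum_i\frac{k_{ij}^{1/2}}{D_i}.
\]
For fixed $j$, at most $(2l+3)^m$ centers have distance from $U_j$ in $[l\rho,(l+1)\rho)$, by comparison of volumes. Thus
\[
\sum_i\frac{k_{ij}^{1/2}}{D_i}\le e^{4m}\sum_{l\ge0}\Big\{(2l+3)e^{-(l-1)_+^2/2}\Big\}^m\le C^m .
\]
One more use of Jensen's inequality yields $ES\le C\rho^2$. Substituting both bounds in \eqref{eq:bv} completes the proof.
\end{proof}

\subsection{Labels and Orderings}

The next lemma reduces the unbounded cone to finitely many matrices. We use Warren's bound in the following form \citep{warren,gj}: if $s\ge v$, then $s$ polynomials of degree at most $D$ in $v$ real variables realize at most $(8eDs/v)^v$ sign vectors in $\{-,0,+\}^s$. In particular, for $D=2$ and any $s\geq 1$, they realize at most $(16es)^v$. Put
\[
\ell(H)=12\,d(H)\log n .
\]

\begin{lemma}\label{lem:labels}
Fix a list of at most $2n$ points $x_a\in\mathbb R^p$. There is a Borel map from $S^p_+$ onto a finite set of labels with the following properties.
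\begin{itemize}
\item[(i)] The value $\ell(H)$ depends only on the label $h$ of $H$, and $\sum_he^{-\ell(h)}\le1$.
\item[(ii)] Let $H_1$ and $H_2$ have the same label. Train the estimators with these matrices on any nonempty set of at most $n$ of the points, with responses in $[-M,M]$. Then their values at any $x_a$ differ by at most $2M/n$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $q_{ab}=(x_a-x_b)'H(x_a-x_b)$. The label of $H$ consists of $r=\max\{1,\operatorname{rank}H\}$ and the signs of
\[
q_{ab}-q_{ac}-\log(n^2/t)
\]
for all $a,b,c$ and $t=1,\dots,n^2$. Write $H=A'A$ with $A$ of size $r\times p$. The displayed expressions are at most $8n^5$ polynomials of degree at most two in the entries of $A$. So at most $(128en^5)^{rp}\le n^{11rp}$ labels have a given $r$. Since $\sum_{r\ge1}n^{-rp}\le1$, this proves (i).

For (ii), let $c$ minimize $q_{ac}$ over the training set under $H_1$. The signs for $t=n^2$ show that $c$ is also a minimizer under $H_2$. For either matrix, the weights are proportional to $v_b=e^{-(q_{ab}-q_{ac})}\in(0,1]$, with $v_c=1$. The label determines the position of $v_b$ relative to each $t/n^2$. Hence the two vectors $v$ differ by at most $n^{-2}$ in each coordinate, and the normalized weights differ by at most $2/n$ in $\ell_1$.
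\end{proof}

\begin{lemma}\label{lem:order}
Let $(c_{ij})$ be a nonnegative square matrix with row sums at most $A$. Its indices can be ordered so that $\sum_{i\preceq j}c_{ij}\le A$ for every $j$.
\end{lemma}

\begin{proof}
Some column has sum at most $A$. Place its index last, delete that row and column, and repeat.
\end{proof}

We also use Schur's test: a nonnegative matrix with row sums at most $A_1$ and column sums at most $A_2$ has operator norm at most $\sqrt{A_1A_2}$.

\subsection{A Comparison Inequality for Random Signs}

Let $P$ be the uniform distribution on $\{-1,1\}^v$, and let $Q$ be any other distribution on this set. Put
\[
\mu_j=E_Q[\sigma_j\mid\sigma_1,\dots,\sigma_{j-1}],\qquad \chi_j=E_Q\mu_j^2 .
\]
The chain rule for relative entropy and Pinsker's inequality give
\begin{equation}\label{eq:pinsker}
\sum_j\chi_j\le2\,\KL(Q\,\|\,P).
\end{equation}

\begin{lemma}\label{lem:cube}
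Let $i\in\cN\subset\{1,\dots,v\}$, and let $f_+,f_-:\{-1,1\}^v\to[-1,1]$ not depend on $\sigma_i$. Suppose that for each $j>i$ outside $\cN$, flipping $\sigma_j$ changes each of $f_+$ and $f_-$ by at most $a_j$. Put
\[
u=\Big(\sum_{j\ge i,\ j\in\cN}\chi_j\Big)^{1/2},\qquad w=\sum_{j>i,\ j\notin\cN}a_j\sqrt{\chi_j}.
\]
Then
\[
\Big|\big(E_Qf_{\sigma_i}(\sigma)^2\big)^{1/2}-\big(E_Qf_{-\sigma_i}(\sigma)^2\big)^{1/2}\Big|\le6(u+w).
\]
\end{lemma}

\begin{proof}
Let $f(\sigma)$ be either $f_{\sigma_i}(\sigma)$ or $f_{-\sigma_i}(\sigma)$. For $i-1\le j\le v$, put $G_j=E_P[f^2\mid\sigma_1,\dots,\sigma_j]\in[0,1]$. The function $G_{i-1}$ is the same for both choices of $f$, and $G_v=f^2$. It therefore suffices to show that the numbers $(E_QG_j)^{1/2}$ lie in an interval of length $3(u+w)$.

Write $G_j=G_{j-1}+\sigma_jD_j$, where $D_j$ depends only on $\sigma_1,\dots,\sigma_{j-1}$. Let
\[
S=\sum_{j\ge i}E_Q|\mu_jD_j|,\qquad z_0^2=\min_jE_QG_j,\qquad z^2=z_0^2+3S ,
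\]
with $z_0,z\ge0$. Since $E_Q(G_j-G_{j-1})=E_Q[\mu_jD_j]$, every $E_QG_j$ is at most $z_0^2+S$. Summing the identities $G_j^2-G_{j-1}^2=2G_{j-1}\sigma_jD_j+D_j^2$ gives
\[
\sum_{j\ge i}E_QD_j^2\le E_QG_v^2+2S\le z^2 .
\]
By the Cauchy--Schwarz inequality, the indices in $\cN$ contribute at most $uz$ to $S$.

For $j\notin\cN$, factoring the difference of squares in $D_j$ gives
\[
|D_j|\le a_jE_P\big[\,|f|\mid\sigma_1,\dots,\sigma_{j-1}\big]\le a_jG_{j-1}^{1/2}.
\]
These indices therefore contribute at most $wz$. Hence
\[
z(z-z_0)\le z^2-z_0^2=3S\le3(u+w)z .
\]
All the numbers $(E_QG_j)^{1/2}$ lie in $[z_0,z]$, so the lemma follows.
\end{proof}

\section{Proofs for Section 2}

\subsection{Proof of Theorem \ref{thm:oracle}}

Let $\tilde H$ be any measurable function of the sample with values in $S_+^p$. Put
\[
\epsilon_i=Y_i-\psi(X_i),\qquad g_i=\psi^{(i)}_{\tilde H}(X_i)-\psi(X_i),\qquad
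I=\frac{E|g|^2}{n},\qquad \Lambda=\frac{M^2E\ell(\tilde H)}{n}.
\]
Then
\begin{equation}\label{eq:decomp}
E\hat\theta(\tilde H)-\theta_{opt}=I-\frac2nE\langle\epsilon,g\rangle .
\end{equation}
Lemma \ref{lem:noise} bounds the cross term, and Lemma \ref{lem:design} compares $I$ with $E\cB(\tilde H)$. In both proofs we apply Lemma \ref{lem:labels} conditionally on a list of covariates. We fix a representative $H_h$ of each label, write $\tilde h$ for the label of $\tilde H$, and put $\|V\|_*^2=E|V|^2$ for the conditional expectation in force.

\begin{lemma}\label{lem:noise}
$n^{-1}|E\langle\epsilon,g\rangle|\le C(\sqrt{\Lambda I}+\Lambda)$.
\end{lemma}

\begin{proof}
Condition on $X_1,\dots,X_n$, and let $\kappa^2=2M^2E\ell(\tilde h)$. Call a vector \emph{predictable} for an ordering if its $i$th entry is a function of the $\epsilon_j$ with $j\prec i$. Suppose that for each label $h$ we have a bounded vector $V^h$ that is predictable for some fixed ordering, which may depend on $h$. Each $\epsilon_i$ has mean zero and lies in an interval of length $2M$. Applying Hoeffding's lemma one coordinate at a time gives, for every real $t$,
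\[
E\exp\{t\langle V^h,\epsilon\rangle-t^2M^2|V^h|^2/2\}\le1 .
\]
Multiply by $e^{-\ell(h)}$, sum over $h$, and keep only the term $h=\tilde h$. Jensen's inequality and optimization over $t$ then give
\begin{equation}\label{eq:pred}
|E\langle V^{\tilde h},\epsilon\rangle|\le\kappa\|V^{\tilde h}\|_* .
\end{equation}

Let the $i$th row of the matrix $W^h$ contain the weights of $\psi_{H_h}^{(i)}(X_i)$. This matrix has zero diagonal and row sums one. Order the indices by Lemma \ref{lem:order}, and let $U^h$ retain the entries $W^h_{ij}$ with $i\prec j$, the others being set to zero. Its row and column sums are at most one, so its operator norm is at most one.

Let $g^h$ be the vector $g$ computed with $H_h$, and write $g^h=\alpha^h+U^h\epsilon$. Both $\alpha^h$ and $(U^h)'\alpha^h$ are predictable for the chosen ordering, and $U^h\epsilon$ is predictable for its reverse. Write $\alpha$ and $U$ for the values at $h=\tilde h$. By \eqref{eq:pred},
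\[
|E\langle\alpha,U\epsilon\rangle|=|E\langle U'\alpha,\epsilon\rangle|\le\kappa\|\alpha\|_* .
\]
Expanding $\|g^{\tilde h}\|_*^2$ now shows that
\[
(\|\alpha\|_*-\kappa)^2+\|U\epsilon\|_*^2\le\|g^{\tilde h}\|_*^2+\kappa^2 .
\]
Two more applications of \eqref{eq:pred} give
\[
|E\langle\epsilon,g^{\tilde h}\rangle|\le\kappa(\|\alpha\|_*+\|U\epsilon\|_*)\le\kappa(2\|g^{\tilde h}\|_*+3\kappa).
\]
The entries of $g-g^{\tilde h}$ are at most $2M/n$ in absolute value, and $\kappa\ge M$. Hence $|E\langle\epsilon,g\rangle|\le C\kappa(\|g\|_*+\kappa)$. Averaging over the covariates and using the Cauchy--Schwarz inequality proves the lemma.
\end{proof}

\begin{lemma}\label{lem:design}
$\big|\sqrt I-\sqrt{E\cB(\tilde H)}\big|\le C\sqrt{\omega\Lambda}$.
\end{lemma}

\begin{proof}
\emph{Step 1: a paired sample.} Take $2n$ independent observations $O_{j,+},O_{j,-}$ and independent uniform signs $\sigma_1,\dots,\sigma_n$. Realize the sample as $O_j=O_{j,\sigma_j}$. The unused observations are independent of the sample. Hence the vector with entries
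\[
\bar g_i=\psi^{(i)}_{\tilde H}(X_{i,-\sigma_i})-\psi(X_{i,-\sigma_i})
\]
satisfies $E|\bar g|^2=nE\cB(\tilde H)$. Condition on the $2n$ observations, so that only $\sigma$ is random. By Minkowski's inequality, it suffices to prove the conditional bound
\begin{equation}\label{eq:goal}
\big|\|g\|_*-\|\bar g\|_*\big|\le CM\{\omega E\ell(\tilde h)\}^{1/2}.
\end{equation}

Label matrices using all $2n$ covariates. Call a pair $u=(i,\pm)$ a \emph{test point}, and define
\[
G_u^h(\sigma)=\frac{\psi_{H_h}^{(i)}(X_u)-\psi(X_u)}{2M}\in[-1,1].
\]
For fixed $h$, this function depends only on the signs in $J(i)$. Let $x_i=G^{\tilde h}_{i,\sigma_i}(\sigma)$ and $y_i=G^{\tilde h}_{i,-\sigma_i}(\sigma)$. Then $g_i$ and $\bar g_i$ are within $2M/n$ of $2Mx_i$ and $2My_i$, respectively. For any function $\tau$ of $\sigma$, put
\[
\Delta_i=E[x_i^2\mid\tau]^{1/2}-E[y_i^2\mid\tau]^{1/2}.
\]
Minkowski's inequality gives $(\|x\|_*-\|y\|_*)^2\le E\sum_i\Delta_i^2$. We shall bound the right side by $CK\,E\ell(\tilde h)$ for one choice of $\tau$, and by $C\log n\,E\ell(\tilde h)$ for another. This will prove \eqref{eq:goal}.

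\emph{Step 2: the bound with $K$.} Take $\tau=\tilde h$. Let $Q$ be the law of $\sigma$ given $\tau$, and let $\pi(\tau)$ be the probability of the observed value of $\tau$. Then $\KL(Q\|P)=-\log\pi(\tau)$. By Lemma \ref{lem:labels}(i) and Jensen's inequality, its expectation is at most $E\ell(\tilde h)$.

Fix a fold and place its indices last. For $i$ in this fold, Lemma \ref{lem:cube} applies with $\cN=\{i\}$ and all $a_j=0$, so $\Delta_i^2\le36\chi_i$. By \eqref{eq:pinsker}, the fold contributes at most $72\,\KL(Q\|P)$ to $\sum_i\Delta_i^2$. Summing over the folds gives the first bound.

\emph{Step 3: freezing atypical signs.} For the second bound, we first arrange that no denominator is unusually small. Let $s=\lceil16\log(4n^2)\rceil$. For a label $h$, a test point $u=(i,\pm)$ and $j\in J(i)$, let
\[
b_{uj}=\max\{k_{H_h}(X_u,X_{j,+}),\,k_{H_h}(X_u,X_{j,-})\}.
\]
Say that $j$ is \emph{up} for $u$ if $\sigma_j$ is the sign attaining this maximum, with ties resolved in favor of $+$.

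Run the following procedure with $h=\tilde h$, starting from $\cF=\emptyset$. For each $u=(i,\pm)$, list $J(i)\setminus\cF$ in decreasing order of $b_{uj}$, breaking ties by index. Look for a pair $(u,q)$ with $q\ge s$ such that the list of $u$ has at least $q$ entries, and fewer than $q/4$ of its first $q$ entries are up. If such pairs exist, choose the first in a fixed order. Record $u$, $q$ and the signs of these $q$ indices, add the indices to $\cF$, and repeat. Stop when no such pair exists.

Let $\tau$ consist of $\tilde h$ and the complete record. It determines the final set $\cF$ and the signs in $\cF$. By Hoeffding's inequality, for given $(u,q)$ at most $2^qe^{-q/8}$ sign vectors can be recorded. Give a step of size $q$ the weight $2^{-q}e^{q/16}$. Whatever the earlier record, the possible next steps have total weight at most $2n^2e^{-s/16}\le1/2$. Summing over the number of steps and over the labels gives
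\[
\sum_\tau e^{-\ell(h)}\,2^{-|\cF|}e^{|\cF|/16}\le2 ,
\]
where $|\cF|$ is the cardinality of $\cF$.

Now let $Q$ be the law of the signs outside $\cF$ given $\tau$, and let $P$ be the uniform law of those signs. Since $Q$ is uniform on $2^n\pi(\tau)$ points, $\KL(Q\|P)=\log\{2^{-|\cF|}/\pi(\tau)\}$. Jensen's inequality and the last display yield
\begin{equation}\label{eq:freeze}
E\,\KL(Q\|P)+\frac{E|\cF|}{16}\le E\ell(\tilde h)+\log2 .
\end{equation}

\emph{Step 4: bounding the influence of each sign.} Fix $\tau$, and hence $h$, $\cF$ and the signs in $\cF$. For each test point $u=(i,\pm)$ with $i\notin\cF$, we construct a function $f_u$ of the remaining signs. It will take values in $[-1,1]$, depend only on signs in $J(i)$, and agree with $G^h_u$ on the support of $Q$. We also construct a set $\cN_u$ of at most $s$ indices, and numbers $a_{uj}\ge0$ with $\sum_ja_{uj}\le12$. Flipping a sign $\sigma_j$ with $j\notin\cN_u$ will change $f_u$ by at most $a_{uj}$.

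If the final list of $u$ has at most $s$ entries, let $\cN_u$ be that list, $f_u=G_u^h$ and $a_{uj}=0$.

Otherwise, let $\cN_u$ be its first $s$ entries. Let $b_*$ be the value of $b_{uj}$ at the $s$th entry, and put
\[
\bar D=\sum_{j\in J(i)\setminus\cF}\min\{b_{uj},b_*\}.
\]
Write $G_u^h=N/D$, where $D=\sum_{j\in J(i)}k_{H_h}(X_u,X_{j,\sigma_j})$ and $|N|\le D$. Along the list, the sequence $\min\{b_{uj},b_*\}$ is nonincreasing and is constant on the first $s$ entries. It is therefore a nonnegative combination of the indicators of initial segments of length at least $s$. On the support of $Q$ the procedure has stopped, so at least a quarter of each such segment is up. It follows that $D\ge\bar D/4$ on this support. Define
\[
f_u=\frac{N}{\max\{D,\bar D/4\}} .
\]
Flipping $\sigma_j$ changes $N$ by at most $2b_{uj}$ and $D$ by at most $b_{uj}$. It therefore changes $f_u$ by at most $12b_{uj}/\bar D$. Take this number as $a_{uj}$ for the entries of the list outside $\cN_u$, and let $a_{uj}=0$ for all other $j$. Then $\sum_ja_{uj}\le12$.

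\emph{Step 5: the bound with $\log n$.} For $i,j\notin\cF$, put
\[
\cN_i=\{i\}\cup\cN_{(i,+)}\cup\cN_{(i,-)},\qquad a_{ij}=a_{(i,+)j}+a_{(i,-)j}.
\]
The matrix with entries $1\{j\in\cN_i\}/(3s)+a_{ij}/24$ has row sums at most $2$. Order the indices outside $\cF$ by Lemma \ref{lem:order}. Then for every $j$,
\[
\#\{i\preceq j:\ j\in\cN_i\}\le6s,\qquad\sum_{i\preceq j}a_{ij}\le48 .
\]
Apply Lemma \ref{lem:cube} in this ordering to $f_{(i,+)}$ and $f_{(i,-)}$, for each $i\notin\cF$. With Schur's test and \eqref{eq:pinsker}, we obtain
\begin{align*}
\sum_{i\notin\cF}\Delta_i^2
&\le72\sum_{i\notin\cF}\Big\{\sum_{j\succeq i,\ j\in\cN_i}\chi_j+\Big(\sum_{j\succ i}a_{ij}\sqrt{\chi_j}\Big)^2\Big\}\\
&\le72(6s+24\cdot48)\sum_j\chi_j\ \le\ Cs\,\KL(Q\|P).
\end{align*}
Each $i\in\cF$ has $\Delta_i^2\le1$. Since $s\le C\log n$, inequality \eqref{eq:freeze} gives $E\sum_i\Delta_i^2\le C\log n\,E\ell(\tilde h)$, as required.
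\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:oracle}]
By \eqref{eq:decomp} and Lemmas \ref{lem:noise} and \ref{lem:design},
\[
\big|E\hat\theta(\tilde H)-\theta_{opt}-E\cB(\tilde H)\big|\le C\Big\{\sqrt{\omega\Lambda\,E\cB(\tilde H)}+\omega\Lambda\Big\}.
\]
Let $\eta=\delta/3$. The right side is at most $\eta E\cB(\tilde H)+A\,Ed(\tilde H)$, where $A=Cr_n/\delta$. Apply this bound to $\hat H$ and to any measurable $\tilde H\in\Xi$. By \eqref{eq:sel},
\[
(1-\eta)E\cB(\hat H)\le(1+\eta)E\cB(\tilde H)+(A-\lambda)Ed(\hat H)+(A+\lambda)Ed(\tilde H)+\gamma .
\]
We have $(1+\eta)/(1-\eta)\le1+\delta$ and $1/(1-\eta)\le3/2$. Also, $\cB$ is continuous in $H$, and the matrices in $\Xi$ of each rank have a countable dense subset. We may therefore choose $\tilde H$ measurably so that it comes arbitrarily close to the infimum in (a) or in (b). This proves both parts.

For (c), let $\psi_{H,k}$ be the estimator with the $k$th fold removed. Let $D(x)$ and $D_k(x)$ be the denominators of $\psi_H(x)$ and $\psi_{H,k}(x)$. Each observation lies in $K-1$ training samples, so
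\[
\psi_H(x)=\sum_{k=1}^K\frac{D_k(x)}{(K-1)D(x)}\,\psi_{H,k}(x).
\]
The coefficients sum to one, and each is at most $1/(K-1)$. By convexity,
\[
\cR(H)\le\frac1{K-1}\sum_k\|\psi_{H,k}-\psi\|^2\le\frac{n\,\cB(H)}{(K-1)\lfloor n/K\rfloor}\le4\cB(H).
\]
Now let $K=n$, and let $W_i(x)$ be the weight of $Y_i$ in $\psi_H(x)$. Then $\psi_H^{(i)}-\psi_H=W_i\,(\psi_H^{(i)}-Y_i)$, so $\sum_i\|\psi_H^{(i)}-\psi_H\|^2\le4M^2$. Hence
\[
\big|\cB(H)^{1/2}-\cR(H)^{1/2}\big|\le2M/\sqrt n .
\]
For $\eta\in(0,1]$, each of $\cB(H)$ and $\cR(H)$ is thus at most $1+\eta$ times the other, plus $8M^2/(\eta n)$. Take $\eta=\delta/7$ and use (a) with $\delta/7$ in place of $\delta$. Since $(1+\delta/7)^3\le1+\delta$, this gives \eqref{eq:loo} after enlarging $C_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rate}}

\begin{proof}
Apply Theorem \ref{thm:oracle} with $\delta=1$, and bound each infimum by its value at the matrix $H_n$ of Lemma \ref{lem:fixed}. We have $E\cB(H_n)\le Ca_n$, $d(H_n)\le mp$, $d(\Xi)=p^2$ and $\gamma\le r_n$.
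\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

\begin{proof}[Proof of (a)]
Let $X$ be uniform on $L$ groups of $N\ge4$ points. Mark one point in each group, independently and uniformly. Let $\psi=A\in(0,1]$ at the marked points and $\psi=0$ at the others, and let $Y\in\{-1,1\}$. Suppose that
\begin{equation}\label{eq:fano}
\frac{nA^2}{LN}\le\frac{\log N}{4}.
\end{equation}
Fix the marks outside one group. The relative entropy of the sample law, with respect to the law in which this group has no mark, is at most the left side of \eqref{eq:fano}. By Fano's inequality, every rule misidentifies the mark of this group with probability at least $1/4$. Given $\hat\psi$, use the rule that selects the candidate closest to $\hat\psi$ on the group. An error implies a squared loss of at least $A^2/(2LN)$ on the group. Summing over the groups shows that every estimator has average risk at least $A^2/(8N)$. We embed this family in $\mathcal P(m,p,\beta)$ in two ways.

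First, let $N=4$, $L=\lceil n^{m/(2\beta+m)}\rceil$, $\rho=n^{-1/(2\beta+m)}/8$ and $A=\rho^\beta$. The unit ball of $\mathbb R^m$ contains at least $\rho^{-m}\ge4L$ points that are $\rho$-separated. Use $4L$ of them as the design, let $T$ select the first $m$ coordinates, and put
\[
\phi(u)=\max_{w\text{ marked}}(A-|u-w|^\beta)_+ .
\]
Condition \eqref{eq:fano} holds, and the lower bound is at least $n^{-2\beta/(2\beta+m)}/2048$. If $m\ge\log n$, this is bounded below by a constant and the proof is complete.

Now let $m<\log n$. Put $q=\lfloor p/2\rfloor$, $L=qm$, $N=\lceil n^{c/6}\rceil$ and $A^2=LN\log N/(4n)$, so that \eqref{eq:fano} holds. In each of $q$ orthogonal planes, place $mN$ equally spaced points on the unit circle and divide them into $m$ groups of size $N$. Let $w_{bl}$ be the marked point of group $l$ in plane $b$. Let the $l$th row of $T$ be $m^{-1/2}\sum_bw_{bl}'$, so that $|TX|\le1$. Define
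\[
\phi(u)=\min\Big\{A,\ \Big(\max_lu_l-m^{-1/2}\cos\frac{2\pi}{mN}\Big)_+\Big\}.
\]
For large $n$, we have
\[
A\le8m^{-5/2}N^{-2}\le m^{-1/2}\Big(1-\cos\frac{2\pi}{mN}\Big).
\]
So $\phi(Tx)$ equals $A$ at the marked points and $0$ at the others. The function $\phi$ is $1$-Lipschitz with values in $[0,1]$, so it is $\beta$-H\"older with constant one. The lower bound is $L\log N/(32n)\ge c\,mp\log n/(576n)$. Taking the larger of the two bounds proves (a).
\end{proof}

In the remaining proofs, $e_1,\dots,e_q,f_1,\dots,f_q$ are orthonormal vectors. We use the fact that, as $\zeta\to\infty$, the estimator with matrix $\zeta H$ tends to the average response of the training points nearest to $x$ in the distance defined by $H$.

\begin{proof}[Proof of (b)]
Let $q=\lfloor p/2\rfloor$, $N=\lceil n^{1/5}\rceil$, $\mu=(\log n)/10$ and $L=\lceil\mu e^\mu\rceil$. Put $\eta=1/(4qN)$ and $t_h=2\eta h$ for $h=1,\dots,N$. Let $\Xi$ consist of the matrices
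\[
H=\zeta\Big\{I_p+\sum_{a,b=1}^qt_{h_{ab}}(e_af_b'+f_be_a')\Big\},\qquad h_{ab}\in\{1,\dots,N\},
\]
where $\zeta$ is chosen below. The eigenvalues of $H/\zeta$ lie in $[1/2,3/2]$.

For each triple $(a,b,h)$, choose $L$ \emph{centers}. Let all centers be at mutual distance at least $10$. Each center $x$ has probability $\mu/n$ and response $0$. Next to it, place a point $x+e_a$ with response $1$, and two points $x+v_+$ and $x+v_-$ with response $0$. Choose $v_\pm$ in the span of $e_a$ and $f_b$ so that
\[
|v_\pm|^2=1+\frac{\eta\mp t_h}{4},\qquad 2(e_a'v_\pm)(f_b'v_\pm)=\pm\frac14 .
\]
This is possible because the prescribed squared length exceeds $1/4$. Then
\[
\frac{e_a'He_a}{\zeta}=1,\qquad \frac{v_\pm'Hv_\pm}{\zeta}=1+\frac{\eta\pm(t_{h_{ab}}-t_h)}{4}.
\]
Thus the nearest other point to $x$ has response $1$ if $h_{ab}=h$, and response $0$ otherwise.

There are at most $n^{1/2}\log n$ centers, with total probability $\pi_0\le n^{-1/2}\log^2n$. Spread the remaining probability equally over the other points. The event $G$ that each of these other points is observed at least twice has probability at least $1-n^{-3}$.

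Among the centers of $(a,b,h)$, let $S_{ab}(h)$ count those observed exactly once, and let $Z_{ab}(h)$ count those never observed. On $G$, as $\zeta\to\infty$,
\[
\hat\theta(H)\to\frac1n\sum_{a,b}S_{ab}(h_{ab}),\qquad
\cR(H)\to\frac\mu n\sum_{a,b}Z_{ab}(h_{ab}).
\]
There are finitely many samples and matrices, so we can fix $\zeta$ such that both errors are always at most $n^{-3}$ on $G$. Let $\hat h_{ab}$ be the smallest minimizer of $S_{ab}$. On $G$, let $\hat H$ be the corresponding matrix. Off $G$, let $\hat H$ be an exact minimizer of $\hat\theta$. Then \eqref{eq:sel} holds.

The total variation distance between the binomial law with parameters $(n,\pi_0)$ and the Poisson law with mean $n\pi_0$ is at most $\pi_0$ \citep{bh}. We may therefore replace the counts at the centers by independent Poisson variables with mean $\mu$. This changes $E\min_hZ_{ab}(h)$ and $EZ_{ab}(\hat h_{ab})$ by at most $L\pi_0=o(1)$.

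For the Poisson counts, $\Pr\{Z_{ab}(h)=0\}=(1-e^{-\mu})^L=n^{-1/10+o(1)}$, independently over the $N$ values of $h$. Hence $E\min_hZ_{ab}(h)=o(1)$, which gives the bound for the oracle.

Next, $\hat h_{ab}$ is determined by the set of centers observed exactly once. Given this set, each other center is unobserved with probability at least $e^{-\mu}$. Since $S_{ab}(\hat h_{ab})\le S_{ab}(1)$,
\[
EZ_{ab}(\hat h_{ab})\ge e^{-\mu}\{L-ES_{ab}(1)\}=Le^{-\mu}(1-\mu e^{-\mu})\ge\mu(1-o(1)).
\]
Therefore $E\cR(\hat H)\ge q^2\mu^2/(2n)$ for large $n$.
\end{proof}

\begin{proof}[Proof of (c)]
Let $q=\min\{\lfloor(p-1)/2\rfloor,\lfloor\sqrt n\rfloor\}$ and $\rho=1/100$. Let $e_0$ be a unit vector orthogonal to all the $e_a$ and $f_b$. Give each point $x_{ab}=e_a+10f_b$ probability $\rho/n$, and let its response be a uniform random sign. Spread the remaining probability equally over the $2q$ points
\[
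z_{b,\pm}=(10\pm\tfrac12)f_b\pm e_0 ,
\]
whose responses are $\pm1$, respectively. Then $\psi(x)=e_0'x$, and the distribution belongs to $\mathcal P(1,p,1)$. The event $G$ that every $z_{b,\pm}$ is observed at least twice has probability at least $1-n^{-3}$.

Let $\mathcal S$ index the observations that lie at some $x_{ab}$ and share it with no other observation. Let $N_1$ be the size of $\mathcal S$, and let $N_2$ be the number of remaining observations at the points $x_{ab}$. Let $A_{ab}$ be the observed response at $x_{ab}$ if that point is observed exactly once, and let $A_{ab}=1$ otherwise. Consider
\[
H=\sum_ae_ae_a'+\sum_bf_bf_b'+\frac1{10q}\sum_{a,b}A_{ab}(e_af_b'+f_be_a').
\]
On the span of $e_1,\dots,e_q,f_1,\dots,f_q$, its eigenvalues lie in $[0.9,1.1]$. The squared $H$-distance from $x_{ab}$ to $z_{b,\pm}$ is $5/4\mp A_{ab}/(10q)$, and that to any other support point is at least $2$. So the nearest other support point has response $A_{ab}$. Using $\zeta H$ with $\zeta\to\infty$, we see that $\inf\hat\theta\le4N_2/n$ on $G$.

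For every matrix, the full-sample fit at $X_i$ is a convex combination of $Y_i$ and the leave-one-out fit. Hence on $G$,
\[
\sum_{i\in\mathcal S}\big(Y_i-\psi_{\hat H}(X_i)\big)^2\le n\hat\theta(\hat H)\le4N_2+n\gamma .
\]
For $i\in\mathcal S$, we have $\psi(X_i)=0$ and $\psi_{\hat H}(X_i)^2\ge\frac12-(Y_i-\psi_{\hat H}(X_i))^2$. These points are distinct and each has probability $\rho/n$, so on $G$
\[
\cR(\hat H)\ge\frac\rho n\Big(\frac{N_1}2-4N_2-n\gamma\Big).
\]
Finally, $E(N_1+N_2)=\rho q^2$ and $EN_2\le\rho^2q^2$. It follows that $E\cR(\hat H)\ge0.4\rho^2q^2/n$ for large $n$, which proves (c).
\end{proof}

\end{document}
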